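\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Dc}{\mathbb{D}_{\rm cris}}
\newcommand{\LI}{\mathcal{L}^{\rm I}}
\newcommand{\LII}{\mathcal{L}^{\rm II}}
\newcommand{\FI}{\mathcal{F}^{\rm I}}
\newcommand{\FII}{\mathcal{F}^{\rm II}}
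\newcommand{\Lur}{\Lambda_K^{\rm ur}}
\newcommand{\BF}{\mathcal{BF}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Kato's main conjecture without signed Selmer groups]{Kato's main conjecture at nonordinary primes without signed Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Castella--Liu--Wan on Kato's main conjecture for nonordinary modular forms of weight $k<p$. The divisibility coming from Eisenstein congruences is carried over to Kato's conjecture by applying Cramer's rule to Beilinson--Flach classes at classical points. The argument uses neither signed Iwasawa theory nor the integral structure of CM Hida families.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kato's main conjecture \cite[Conj.~12.10]{Kat04} equates the index of the zeta element of a newform with the characteristic ideal of a Selmer group. Castella, Liu and Wan \cite{CLW26} recently established it at nonordinary primes, for weights $k<p$, by proving one of the signed main conjectures of \cite{LLZ10}. In this paper we give a simpler proof of their theorem.

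\subsection{Main result}

Let $f=\sum a_nq^n\in S_k(\Gamma_0(N))$ be a newform of weight $k=2r$, and let $p\nmid N$ be an odd prime. Fix embeddings of $\overline{\Q}$ into $\mathbf{C}$ and $\overline{\Q}_p$, and let $\sO$ be the ring of integers of a large finite extension of $\Q_p$, with uniformiser $\varpi$. Let $T_f$ be a stable $\sO$-lattice in Deligne's representation $V_f$, and put $T=T_f(r)$. Write $\Gamma=\Gal(\Q_\infty/\Q)$ for the Galois group of the cyclotomic $\Z_p$-extension and $\Lambda=\sO[\![\Gamma]\!]$.

Let $\bz_f\in\rH^1_{\rm Iw}(\Q_\infty,T)$ be the image of Kato's element $\bz^{(p)}_{\gamma^++\gamma^-}$, where $\gamma^\pm$ generate the eigenspaces of complex conjugation on $T_f$. Let $\cX_{\rm str}(f)$ be the Pontryagin dual of the group of everywhere locally trivial classes in $\rH^1(\Q_\infty,T^\vee(1))$. Denote by $\alpha,\beta$ the roots of $x^2-a_px+p^{k-1}$, and consider the condition
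\begin{equation}\label{rtn}
a_\ell=-\ell^{r-1}\ \text{ for some prime }\ell\,\Vert\,N.\tag{rtn}
\end{equation}

\begin{thmintro}\label{thmA}
Suppose that $f$ is nonordinary at $p$, that $2\le k<p$, that $N$ is squarefree, and that $\alpha\ne\beta$. If $k>2$, suppose also \eqref{rtn}. Then
\[
\ch_\Lambda\bigl(\rH^1_{\rm Iw}(\Q_\infty,T)/\Lambda\bz_f\bigr)=\ch_\Lambda\cX_{\rm str}(f),
\]
both modules being $\Lambda$-torsion.
\end{thmintro}

Up to a Tate twist, this is the component of Kato's conjecture over $\Q(\mu_{p^\infty})$ that contains the central point, labelled $\omega^{k/2}$ in \cite{CLW26}. Thus Theorem~\ref{thmA} is the main theorem of that paper, with the same hypotheses.

\subsection{Strategy of the proof}

By the Euler system bound, the left side of Theorem~\ref{thmA} is $u_f$ times the right side for some $u_f\in\Lambda$. We must show that $u_f$ is a unit.

Let $K$ be an imaginary quadratic field in which $p$ splits. Over its $\Z_p^2$-extension there are two $p$-adic $L$-functions for $f$. The first, $\LI$, is unbounded and interpolates finite order twists. The second, $\LII$, is bounded and interpolates twists of large infinity type. The Galois cohomology of $T$ over this extension is computed by an $n\times(n+2)$ matrix. Adding two rows in two ways gives determinants $\FI$ and $\FII$, the algebraic counterparts of $\LI$ and $\LII$. The heart of the proof is the identity
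\begin{equation}\label{eq:heart}
\FI/\LI=(\text{unit})\cdot\FII/\LII.
\end{equation}
At finite order cyclotomic characters, the left side is $(u_fu_{f^K})^{-1}$ up to a unit, where $f^K$ is the quadratic twist of $f$. Eisenstein congruences show that the right side is integral, apart from a denominator in the cyclotomic variable. Once this denominator is controlled at the trivial character, which we do with the theorems of Hsieh and Vatsal, $u_f$ must be a unit.

To prove \eqref{eq:heart} we work at classical points. There a Beilinson--Flach class is a vector in the kernel of the matrix, the explicit reciprocity laws give three of its coordinates, and Cramer's rule yields \eqref{eq:heart} up to a constant $\kappa_m$. This constant compares a complex and a $p$-adic period of a CM form of weight $m+1$. The same reciprocity laws, applied to a pair of CM forms, show that the $\kappa_m$ essentially form a geometric progression. That reduces their computation to weight two, where it is a statement about abelian varieties.

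\subsection{Relation to prior work}

The plan of linking Eisenstein congruences on ${\rm GU}(3,1)$ to Kato's conjecture through Beilinson--Flach classes is due to Wan \cite{Wan14}. It is carried out with signed classes in \cite{BSTW24} and \cite{CLW26}. A version with unbounded classes, based on an Iwasawa theory along an auxiliary line, is given in \cite{Wan16} and \cite{FW21}. We keep this plan, and we choose $K$ as in \cite{CLW26}. Treating $f$ and $f^K$ together goes back to \cite{SU14}.

Algebraic $p$-adic $L$-functions were defined as determinants by Perrin-Riou \cite{PR95}, and Beilinson--Flach classes are viewed as contractions of a rank two element in \cite{BLLV19}. The $p$-adic period $P_n$ of \S\ref{ss:CM} has a weight one analogue, which appears in \cite{BDV22}. In \S\ref{ss:def} we adapt ideas of Kobayashi \cite{Kob03} and Pollack--Weston \cite{PW11}.

Compared with \cite{CLW26}, we dispense with the following.
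\begin{itemize}
\item Logarithm matrices, signed Coleman maps and their images, signed Selmer groups and their control theorems, and the decomposition of Beilinson--Flach classes in \cite{BL21}.
\item The results of \cite{BSTW24} on the Galois lattice of the CM family, on the cuspidality of the classes, and on the congruence power series. Our classes need not be integral, and they are never specialised to weight one.
\item The factorisation of unbounded $p$-adic $L$-functions on the cyclotomic and anticyclotomic lines, and the nonvanishing of central values of quadratic twists.
\end{itemize}
The local theory is replaced by one published formula for the determinant of Perrin-Riou's regulator \cite{LVZ15}. Wach modules occur in the construction of the regulator and in the proof of that formula, but not in our argument.

\subsection{Remarks on the inputs}

No result proved in \cite{CLW26} is used. Two of the results we quote are at present available only as preprints.
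\begin{enumerate}
\item The Eisenstein congruence divisibility (Theorem~\ref{thm:CLW}) is published for $k=2$ in \cite{CLW22}. For $k>2$ we take it, as \cite{CLW26} does, from \cite{Wan16} and \cite{FW21}.
\item For $k\ge12$ the residual representation $\bar\rho_f$ can have level one and small image, and then Kato's argument does not give the Euler system bound at $(\varpi)$. For this case we use \cite{Xu26}. It is not needed if $\bar\rho_f$ ramifies at a prime dividing $N$, nor under the large image assumption made in the introduction of \cite{CLW26}.
\end{enumerate}

\section{Preliminaries}

We keep the hypotheses of Theorem~\ref{thmA}, and enlarge $\sO$ when convenient. Let $R$ be the completion of the maximal unramified extension of $\sO$. We write $x\sim y$ if $x/y$ is a $p$-adic unit. The cyclotomic character $\varepsilon$ has Hodge--Tate weight $1$, and $c$ denotes complex conjugation. Hecke characters are identified with Galois characters by means of arithmetic Frobenius elements.

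\subsection{Modular forms}\label{ss:mf}

Since $f$ is nonordinary and $k<p$, the $G_{\Q_p}$-module $T/\varpi T$ is absolutely irreducible, and inertia acts on it by characters of level two \cite[Thm.~2.6]{Edi92}. Hence all stable lattices in $V_f$ are homothetic, and Theorem~\ref{thmA} does not depend on the choice of $T_f$. When $k=2$ we take $T_f$ to be the $f$-eigenspace in $\rH^1(X_0(N),\sO)$.

For a newform $F$ of weight $k_F\ge2$ and level $N_F$ prime to $p$, the representation $V_F$ has Hodge--Tate weights $0$ and $1-k_F$. Let $\omega_F\in\Dc(V_F)$ be the class of $F$, and let $\langle F,F\rangle$ be the integral of $|F|^2y^{k_F-2}dx\,dy$ over $Y_1(N_F)$.

Poincar\'e duality on $X_1(N)$, normalised as in \cite[\S6.1]{KLZ20}, gives compatible alternating pairings $[\,,\,]$ on the realisations of $f$. We use them to identify $V_f^*$ with $V_f(k-1)$. Let $\eta_f\in\Dc(V_f)$ be the vector with $\varphi\eta_f=\alpha\eta_f$ and $[\omega_f,\eta_f]=1$. Take $\gamma^\pm$ to be Betti classes, write $\omega_f=\Omega^+\gamma^++\Omega^-\gamma^-$, and put $\fd=[\gamma^+,\gamma^-]$. Computing $[\omega_f,c\,\omega_f]$ as an integral gives
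\begin{equation}\label{eq:petersson}
\fd\,\Omega^+\Omega^-\sim\pi^{2k-2}\langle f,f\rangle.
\end{equation}
The binomial coefficients in the duality of ${\rm Sym}^{k-2}$ do not affect this, because $k<p$.

\subsection{The imaginary quadratic field}

Let $K$ be an imaginary quadratic field of discriminant $-D<-4$ and character $\epsilon_K$. We assume that $p=v\bar v$ splits, with $v$ induced by the fixed embedding. Further conditions on $K$ will be imposed in \S\ref{ss:end}. We use $c$ to identify $G_{K_{\bar v}}$ with $G_{K_v}=G_{\Q_p}$.

Let $\Gamma_K=\Gamma^+\times\Gamma^-$ be the Galois group of the $\Z_p^2$-extension of $K$, decomposed under $c$, and let $1+X$ and $1+Y$ be generators of $\Gamma^+$ and $\Gamma^-$. Put
\[
\Lambda_K=\sO[\![\Gamma_K]\!],\qquad\Lur=R[\![\Gamma_K]\!]=R[\![X,Y]\!].
\]
Let $\cH$ be the ring of power series over $R[1/p]$ that converge for $|X|,|Y|<1$. We view its elements as functions on the characters of $\Gamma_K$. The cyclotomic characters form the line $Y=0$, and the anticyclotomic ones form the line $X=0$. We also have $\Gamma_K\cong\Gamma^v\times\Gamma$, where $\Gamma^v$ is the Galois group of the $\Z_p$-extension unramified outside $v$.

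Extend $\epsilon_K$ to a finite order character $\epsilon'$ of $\prod_{w\mid D}\cO_{K,w}^\times$, and fix a Hecke character $\psi$ with $\psi((x))=\epsilon'(x)x$. As a Galois character, $\psi$ has Hodge--Tate weight $1$ at $v$, is unramified at $\bar v$, and satisfies $\psi\psi^c=\varepsilon$. Fix a multiple $M$ of $4(p-1)$ such that $\psi^M$ factors through $\Gamma^v$. Our test points are the characters
\[
\chi_{m,j}=\psi^{-m}\varepsilon^{j+1-r}\qquad(m>0,\quad m\equiv j+1-r\equiv0\bmod M)
\]
of $\Gamma_K$. Let $\bT=T\otimes\Lambda_K$, with $G_K$ acting on $\Lambda_K$ by the inverse of the tautological character. Its fibre at $\chi$ is $V_f(r)\otimes\chi^{-1}$, and at $\chi_{m,j}$ this is $V_f^*\otimes\psi^m(-j)$.

Several formulas below depend on integer variables, namely exponents $n$ of $\psi$ and twists $s$. We write $\doteq$ for equality up to a factor which, on each residue class of the variables modulo $M$, is a constant $p$-adic unit times a product of terms $\psi(\sigma)^n$ and $\varepsilon(\sigma)^s$ with fixed $\sigma\in G_K$. This absorbs powers of $2$, $\sqrt{-1}$ and $\sqrt{-D}$. At the points $\chi_{m,j}$, such a factor is the value of a unit of $\Lur$.

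\subsection{Kato's Euler system}

Let $f^K=\sum\epsilon_K(n)a_nq^n$. The twisting correspondence identifies the realisations of $f^K$ with those of $f$ over $K$. It respects the comparison isomorphisms and anticommutes with $c$. So we may take $T_{f^K}=T_f\otimes\epsilon_K$, with the roles of $\gamma^+$ and $\gamma^-$ exchanged. We regard both $\bz_f$ and $\bz_{f^K}$ as classes over $K\Q_\infty$ with values in $T$. Then $c$ acts on them by $+1$ and $-1$ respectively.

\begin{thm}\label{thm:kato}
Let $F\in\{f,f^K\}$.
\begin{enumerate}
\item[(i)] The $\Lambda$-module $\rH^1_{\rm Iw}(\Q_\infty,T_F(r))$ is free of rank one and contains $\bz_F\ne0$. The module $\cX_{\rm str}(F)$ is torsion.
\item[(ii)] For every finite order character $\theta\ne1$ of $\Gamma$, the localisation at $v$ of $\bz_F$ satisfies
\[
\exp^*(\bz_{F,\theta})=(2\pi i)^{r-1}\frac{L(F,\theta^{-1},r)}{\Omega^\pm}\,\omega_f.
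\]
The sign is $(-1)^{r-1}$ for $f$, and the opposite one for $f^K$.
\item[(iii)] There is $u_F\in\Lambda$ such that $\ch_\Lambda\bigl(\rH^1_{\rm Iw}(\Q_\infty,T_F(r))/\Lambda\bz_F\bigr)=u_F\cdot\ch_\Lambda\cX_{\rm str}(F)$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (i) and (ii), and part (iii) away from $(\varpi)$, are \cite[Thms.~12.4 and 12.5]{Kat04}. The proof there that $\bz_F$ is integral uses only that the stable lattices are homothetic. Part (iii) at $(\varpi)$ is also Kato's when the image is large, or when $\bar\rho_f$ ramifies at some $\ell\mid N$; see \cite[\S2.5]{Ski16}. In general it follows from \cite[Thm.~A]{Xu26}, which proves the bound at $(\varpi)$ for every Euler system with nonzero cyclotomic class whose residual representation is absolutely irreducible and nontrivial (cf.\ \cite[Thm.~8.1]{Xu26}).
\end{proof}

\subsection{Perrin-Riou's regulator}

We trivialise Tate twists by Fontaine's element $t$, and view the periods of unramified characters in $R$. For a crystalline representation $W$ and $j\gg0$, put
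\[
\Exp^*=(1-\varphi)(1-p^{-1}\varphi^{-1})^{-1}\exp^*:\rH^1(\Q_p,W(-j))\longrightarrow\Dc(W(-j)).
\]
If $W$ is the twist of $V_f^*$ by a crystalline character with a given basis, our conventions make $\Exp^*$ take values in $R\otimes\Dc(V_f^*)$.

Let $w\in\{v,\bar v\}$. The residual representation has no $\rH^0$ or $\rH^2$ over $K_w$. Hence the cohomology of $\bT$ over $K_w$ is concentrated in degree one, and $H_w=\rH^1(K_w,\bT)$ is free of rank two over $\Lambda_K$.

For a finite order character $\theta$ of $\Gamma_K$ with conductor $p^a>1$ at $w$, let $\fg_w(\theta)$ be its local constant. It is the Gauss sum $\sum\theta(\sigma)\zeta_{p^a}^\sigma$, taken over inertia, times the value of $\theta$ at a group element depending only on $a$. For cyclotomic $\theta$ it is the usual Gauss sum, and for anticyclotomic $\theta$ we have $\fg_v(\theta)\fg_{\bar v}(\theta)=p^a$.

\begin{thm}\label{thm:local}
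There is a $\Lambda_K$-linear map $\mathscr{L}_w:H_w\to\cH\otimes\Dc(V_f^*)$ with the following properties, where $\lambda_w=\langle\mathscr{L}_w,\eta_f\rangle$ and $\mu_w=\langle\mathscr{L}_w,\omega_f\rangle$.
\begin{enumerate}
\item[(i)] If the fibre of $\bT$ at $\chi$ is, over $K_w$, an unramified twist of $V_f^*(-j)$ with $j\gg0$, then $\mathscr{L}_w(x)(\chi)=j!\,\Exp^*(x_\chi)$.
\item[(ii)] If $\theta$ has finite order and conductor $p^a>1$ at $w$, then
\[
\lambda_w(x)(\theta)=(r-1)!\,\fg_w(\theta)\,(p^{r-1}/\alpha)^a\,\langle\exp^*(x_\theta),\eta_f\rangle.
\]
\item[(iii)] If $x_1,x_2$ is a basis of $H_w$, then
\[
\lambda_w(x_1)\mu_w(x_2)-\lambda_w(x_2)\mu_w(x_1)\in\fd\cdot\fl_w\cdot(\Lur)^\times,
\]
where $\fl_w\in\cH$ takes the value $j!/(j-k+1)!$ at the characters in {\rm(i)}.
\end{enumerate}
\end{thm}

\begin{proof}
The map is the two-variable regulator of $V_f^*$, twisted by $\varepsilon^{r-1}$, and (i) and (ii) are \cite[Thms.~4.7 and 4.15]{LZ14}. By \cite[\S4]{LVZ15}, its determinant divided by $\fl_w$ carries $\Lur\otimes\det H_w$ isomorphically onto $\Lur\otimes\det T$. Here $\det T$ is embedded in $R\otimes\det\Dc(V_f^*)$ by the comparison isomorphism. The form $\eta_f\wedge\omega_f$ is $\pm[\,,\,]$, which takes the value $\fd$ on a basis of $\det T$. This gives (iii).
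\end{proof}

\subsection{Two determinants}

The complex $\mathbf{R}\Gamma(\cO_K[1/NDp],\bT)$ is perfect and compatible with specialisation. Since the residual representation has no invariants, the Euler characteristic formula shows that it is represented by a matrix
\[
\partial:\Lambda_K^{n+2}\longrightarrow\Lambda_K^n
\]
placed in degrees $1$ and $2$. Localisation at $w\mid p$ is represented by a map $\Lambda_K^{n+2}\to H_w$, through which we view linear forms on $H_w$ as row vectors.

For $w\mid ND$, local duality identifies $\rH^2(K_w,\bT)$ with the cokernel of ${\rm Frob}_w-1$ on $T(-1)_{I_w}\otimes\Lambda_K$. As ${\rm Frob}_w$ has infinite order in $\Gamma$, the torsion of $T_{I_w}$ contributes a pseudo-null module. So the characteristic ideal is generated by the determinant $E_w$ of ${\rm Frob}_w-1$ on the torsion-free quotient. The same holds on the cyclotomic line, where $E_w$ remains nonzero. Put $E=\prod_{w\mid ND}E_w$.

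By Poitou--Tate duality, ${\rm coker}\,\partial$ surjects onto $\bigoplus_{w\mid ND}\rH^2(K_w,\bT)$. Therefore $E$ divides every $n\times n$ minor of $\partial$, and
\[
\Delta(\lambda,\mu)=E^{-1}\det(\partial,\lambda,\mu)
\]
is an alternating form in the row vectors $\lambda,\mu$ \emph{with coefficients in $\Lambda_K$}. Let $x_1^*,x_2^*$ be a basis of the dual of $H_{\bar v}$, and define
\[
\FI=\Delta(\lambda_v,\lambda_{\bar v})\in\cH,\qquad\FII=\Delta(x_1^*,x_2^*)\in\Lambda_K.
\]

Let $\cX_{\bar v}$ be the Pontryagin dual of the group of classes in $\rH^1(K,\bT^\vee(1))$ that are locally trivial away from $\bar v$. Here locally trivial is equivalent to unramified, since no finite prime splits completely in $K\Q_\infty$ and $T/\varpi T$ has no inertia invariants at $v$.

\begin{lem}\label{lem:det}
\textup{(i)} The element $\FII$ generates $\ch_{\Lambda_K}\cX_{\bar v}$, read as zero if $\cX_{\bar v}$ is not torsion.

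\textup{(ii)} On the cyclotomic line, $u_fu_{f^K}\FI=\lambda_v(\bz_f)\lambda_v(\bz_{f^K})$ up to a unit of $\Lambda$.
\end{lem}

\begin{proof}
(i) The cokernel of the square matrix $(\partial,x_1^*,x_2^*)$ is an extension of ${\rm coker}\,\partial$ by the cokernel of $\ker\partial\to H_{\bar v}$. Its characteristic ideal is therefore $E\cdot\ch\cX_{\bar v}$, by the Poitou--Tate sequence
\[
\ker\partial\to H_{\bar v}\to\cX_{\bar v}\to{\rm coker}\,\partial\to\bigoplus_{w\mid ND}\rH^2(K_w,\bT)\to0.
\]

(ii) Specialise $\partial$ to $\Lambda$. Its kernel has a basis $y,y'$ made of generators of the two modules in Theorem~\ref{thm:kato}(i). By Poitou--Tate duality, its cokernel has characteristic ideal $E\cdot\ch\cX_{\rm str}(f)\cdot\ch\cX_{\rm str}(f^K)$. There is $\delta\in{\rm Frac}\,\Lambda$ such that, for all $\lambda,\mu$,
\[
\det(\partial,\lambda,\mu)=\delta\cdot\bigl(\lambda(y)\mu(y')-\lambda(y')\mu(y)\bigr).
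\]
The Smith normal form at each height one prime shows that $\delta$ generates that characteristic ideal. By the definition of $u_f$ and $u_{f^K}$, it follows that $u_fu_{f^K}\FI$ is a unit times
\[
\lambda_v(\bz_f)\lambda_{\bar v}(\bz_{f^K})-\lambda_v(\bz_{f^K})\lambda_{\bar v}(\bz_f)=-2\lambda_v(\bz_f)\lambda_v(\bz_{f^K}).\qedhere
\]
\end{proof}

\section{Beilinson--Flach elements}

\subsection{Explicit reciprocity laws}

Let $F$ and $G$ be newforms of weight at least $2$, of level prime to $p$, and of character $1$ or $\epsilon_K$. Suppose that the roots $\alpha_F,\beta_F$ at $p$ are distinct, with ${\rm ord}_p\,\alpha_F<k_F-1$, and likewise for $G$. Let $\eta_F\in\Dc(V_F)^{\varphi=\alpha_F}$ be the vector dual to $\omega_{F^*}$ as in \cite[\S6.1]{KLZ20}, where $F^*$ is the conjugate form. Put
\begin{gather*}
\cE(F)=\Bigl(1-\frac{\beta_F}{\alpha_F}\Bigr)\Bigl(1-\frac{\beta_F}{p\alpha_F}\Bigr),\\
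\cE(F,G,s)=\Bigl(1-\frac{p^{s-1}}{\alpha_F\alpha_G}\Bigr)\Bigl(1-\frac{p^{s-1}}{\alpha_F\beta_G}\Bigr)\Bigl(1-\frac{\beta_F\alpha_G}{p^s}\Bigr)\Bigl(1-\frac{\beta_F\beta_G}{p^s}\Bigr).
\end{gather*}
Write $L(F,G,s)$ for the imprimitive Rankin--Selberg series. Let $L_p(F,G,s)$ be $\cE(F)$ times the geometric $p$-adic $L$-function of Loeffler--Zerbes.

\begin{thm}\label{thm:LZ}
\textup{(i)} The function $L_p(F,G,s)/\cE(F)$ varies analytically when $F$ and $G$ move in Coleman families and $s$ moves in weight space, apart from a possible pole along $2s=k_F+k_G$ when $F$ and $G$ have the same character. For integers $k_G\le s<k_F$ away from this locus,
\[
L_p(F,G,s)=\cE(F,G,s)\,\frac{(s-1)!\,(s-k_G)!\;i^{k_F-k_G}}{\pi^{2s+1-k_G}\,2^{2s+k_F-k_G}}\cdot\frac{L(F,G,s)}{\langle F,F\rangle}.
\]

\textup{(ii)} For each integer $j\gg0$ there is a class $\BF_j\in\rH^1(\Z[1/pN_FN_G],V_F^*\otimes V_G^*(-j))$ with
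\begin{align*}
\langle\Exp^*\BF_j,\eta_F\otimes\eta_G\rangle&=0,\\
(j-k_G+1)!\,\langle\Exp^*\BF_j,\eta_F\otimes\omega_G\rangle&=\pm L_p(F,G,j+1),\\
(j-k_F+1)!\,\langle\Exp^*\BF_j,\omega_F\otimes\eta_G\rangle&=\pm L_p(G,F,j+1).
\end{align*}
The signs depend only on the parities of $j$, $k_F$ and $k_G$.
\end{thm}

\begin{proof}
Part (i) is \cite[Thm.~9.3.2]{LZ16}, with the formula of \cite[Prop.~2.10]{Loe18}. For (ii), specialise the Beilinson--Flach class of \cite[Thm.~5.4.2]{LZ16} at $(F,G,j)$ and divide by its smoothing factor, which is nonzero for $j\gg0$. The first formula is \cite[Thm.~7.1.2]{LZ16}. The second is \cite[Thm.~7.1.5]{LZ16}, written out by means of \cite[Thm.~7.1.4 and Cor.~6.4.3]{LZ16}. The third follows because the class is symmetric in $F$ and $G$ up to sign (cf.\ \cite[Thm.~3.6.5]{BLLV19}).
\end{proof}

\subsection{CM forms}\label{ss:CM}

For $n\ge1$, let $g_n$ be the newform of weight $n+1$ and character $\epsilon_K^{n+1}$ attached to $\psi^n$. We take $\alpha_{g_n}$ to be the unit root $\psi(\bar v)^n$. The representation $V_{g_n}^*={\rm Ind}_K^\Q\psi^n$ has a basis $e_n,ce_n$, with $G_K$ acting on $e_n$ by $\psi^n$. Both lines are stable under $G_{\Q_p}$; the first has Hodge--Tate weight $n$ and the second is unramified. Hence $\omega_{g_n}$ kills the second line and $\eta_{g_n}$ kills the first, while $\omega_{g_n}(e_n)$ and $\eta_{g_n}(ce_n)$ are nonzero elements of $R[1/p]$.

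Let $A$ be an elliptic curve with CM by $\cO_K$, with a differential $\omega_A$ that is a generator at $p$ and has period lattice $\Omega\cO_K$. Let $\Omega_p\in R^\times$ be its $p$-adic period. Define
\[
P_n=\frac{\omega_{g_n}(e_n)}{\eta_{g_n}(ce_n)},\qquad Q_n=\Bigl(\frac{2\pi\Omega_p}{\Omega}\Bigr)^{2n}\langle g_n,g_n\rangle,\qquad\kappa_n=\frac{Q_n}{P_n}.
\]
These do not depend on the choice of $e_n$.

Katz's $p$-adic $L$-function \cite[Thm.~II.4.14]{dS87} gives numbers $\cK(n,s)$ for all $n,s\in\Z$. On each residue class modulo $M$ they are the values of a nonzero measure at $\psi^{-n}\varepsilon^s$, and for $1\le s\le n$,
\begin{equation}\label{eq:katz}
\cK(n,s)\doteq\Bigl(\frac{2\pi\Omega_p}{\Omega}\Bigr)^{n}\frac{(s-1)!}{(2\pi)^s}\Bigl(1-\frac{\psi(v)^n}{p^s}\Bigr)\Bigl(1-\frac{p^{s-1}}{\psi(\bar v)^n}\Bigr)L(\psi^n,s).
\end{equation}
Rankin's formula reads $\langle g_n,g_n\rangle=C\,n!\,(4\pi)^{-n-1}L(\psi^{2n},n+1)$, with $C\in\overline{\Q}^\times$ depending only on $n$ modulo $M$ (cf.\ \cite[Thm.~7.1]{HT93}). Thus $\cE(g_n)Q_n\doteq C\,\cK(2n,n+1)$. By Theorem~\ref{thm:LZ}(i), it follows that on each residue class, and away from the possible pole,
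\begin{equation}\label{eq:cont}
Q_n\,L_p(g_n,G,s)\ \text{ is $p$-adically continuous in $n$, $G$ and $s$.}
\end{equation}

\subsection{Two $p$-adic $L$-functions}

The theta series of the characters of $\Gamma^v$ form an ordinary family of tame character $\epsilon_K\ne1$. So by \cite[Thm.~6.1]{Loe18} there is $\LI\in\cH$ with
\begin{equation}\label{eq:LI}
\LI(\chi_{m,j})=\fd\cdot L_p(f,g_m,j+1).
\end{equation}
Let $\theta$ be a cyclotomic or anticyclotomic character of finite order and conductor $p^a>1$. By \cite[Thm.~6.3, Props.~2.10 and 2.12]{Loe18},\footnote{For cyclotomic $\theta$ the theta series is an Eisenstein series of weight one. Theorem~6.3 of \cite{Loe18} applies to all classical specialisations, and the unfolding in Proposition~2.10 needs only $f$ to be cuspidal.}
\begin{equation}\label{eq:LIfin}
\LI(\theta)=u\cdot\fg_v(\theta)\fg_{\bar v}(\theta)\Bigl(\frac{p^{r-1}}{\alpha}\Bigr)^{2a}\,\frac{\fd\cdot L(f/K,\theta^{-1},r)}{\pi^k\langle f,f\rangle},
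\end{equation}
where $u=(r-1)!^2\,i^{k-1}2^{1-2k}$ is a $p$-adic unit. No Euler factor is missing here or in $L(g_m,f,s)$, because $N$ is squarefree and characters of $\Gamma_K$ are unramified outside $p$.

The second function is the element $\LII\in\Lur$ of \cite[Prop.~8.2.2]{CLW22} (see \cite[\S4]{Wan16} for $k>2$). Its interpolation property is that, for $k\le s=j+1\le m$,
\begin{equation}\label{eq:LIIint}
\LII(\chi_{m,j})\doteq\Bigl(\frac{2\pi\Omega_p}{\Omega}\Bigr)^{2m}\cE(g_m,f,s)\,\frac{(s-1)!\,(s-k)!}{\pi^{2s+1-k}}\,L(g_m,f,s).
\end{equation}
It is nonzero, since some of these Euler products converge absolutely. The right side is $\doteq Q_mL_p(g_m,f,s)$, and the pairs $(m,j)$ in this range are $p$-adically dense among all pairs. So \eqref{eq:cont} gives
\begin{equation}\label{eq:LII}
\LII(\chi_{m,j})\doteq Q_m\,L_p(g_m,f,j+1)\qquad\text{for all }\chi_{m,j}.
\end{equation}

\subsection{Cramer's rule}

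\begin{prop}\label{prop:cramer}
There is $U\in(\Lur)^\times$ such that, for every positive multiple $m$ of $M$,
\[
\FI\LII=\kappa_m\,U\,\FII\LI
\]
on the line of cyclotomic twists of $\psi^{-m}$.
\end{prop}

\begin{proof}
It suffices to check this at $\chi=\chi_{m,j}$ for $j\gg0$. Apply Theorem~\ref{thm:LZ}(ii) to $(f,g_m)$. By Shapiro's lemma, $\BF_j$ is a class over $K$ with values in $V_f^*\otimes\psi^m(-j)$, that is, a vector $b$ in the kernel of $\partial(\chi)$. Its localisations at $v$ and $\bar v$ are the components along $e_m$ and $ce_m$ of the localisation of $\BF_j$ at $p$.

The fibre of $\bT$ at $\chi$ is an unramified twist of $V_f^*(m-j)$ at $v$, and of $V_f^*(-j)$ at $\bar v$. By Theorem~\ref{thm:local}(i), the three reciprocity laws therefore read
\[
\lambda_{\bar v}(b)=0,\qquad\lambda_v(b)=\pm\frac{L_p(f,g_m,j+1)}{\omega_{g_m}(e_m)},\qquad\mu_{\bar v}(b)=\pm\fl_{\bar v}(\chi)\,\frac{L_p(g_m,f,j+1)}{\eta_{g_m}(ce_m)}.
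\]
The rows of $\partial$, together with $\lambda_v,\lambda_{\bar v},\mu_{\bar v}$, are $n+3$ linear forms in $n+2$ variables. They satisfy the linear relation whose coefficients are their signed maximal minors. Evaluating it on $b$, and noting that $E(\chi)\ne0$ for $j\gg0$, we get
\[
\lambda_v(b)\cdot\Delta(\lambda_{\bar v},\mu_{\bar v})(\chi)+\mu_{\bar v}(b)\cdot\FI(\chi)=0.
\]
By Theorem~\ref{thm:local}(iii), $\Delta(\lambda_{\bar v},\mu_{\bar v})=\fd\,\fl_{\bar v}U_0\FII$ for some $U_0\in(\Lur)^\times$. Cancelling $\fl_{\bar v}(\chi)\ne0$ leaves
\[
\fd\,L_p(f,g_m,j+1)\cdot(U_0\FII)(\chi)=\pm P_m\,L_p(g_m,f,j+1)\cdot\FI(\chi).
\]
Now apply \eqref{eq:LI} and \eqref{eq:LII}.
\end{proof}

\subsection{Periods of CM forms}

The next result does not involve $f$.

\begin{prop}\label{prop:kappa}
\textup{(i)} The number $\kappa_1$ is a $p$-adic unit.

\textup{(ii)} For each $d\gg0$ there is a constant $\rho_d$ such that $\kappa_{n+d}/\kappa_n\doteq\rho_d$ for all $n\ge1$.
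\end{prop}

\begin{proof}
(i) The form $g=g_1$ has weight two and trivial character. Its abelian variety is isogenous over $\overline{\Q}$ to a power of $A$ \cite{Shi71}. Hence $\omega_g=\sum b_i\phi_i^*\omega_A$, with $b_i\in\overline{\Q}$ and morphisms $\phi_i:X_1(N_g)\to A$.

Let $\xi_A\in\rH^1(A(\mathbf{C}),\cO_K)$ be the class of $\omega_A/\Omega$. The $p$-adic comparison isomorphism commutes with $\cO_K$ and $A$ is ordinary, so it sends $\omega_A$ to $t\,\xi_A$ times a unit. Put $\xi=\sum b_i\phi_i^*\xi_A$. By functoriality, $\omega_g$ equals $\Omega\xi$ in Betti cohomology and a unit times $t\,\xi$ in \'etale cohomology.

We may scale $e_1$ so that $e_1,ce_1$ is the basis dual to $\xi,c\xi$. Then $\omega_g(e_1)\sim1$, and $[\omega_g,\eta_g]=\pm1$ gives $\eta_g(ce_1)\cdot[\xi,c\xi]\sim1$. Therefore
\[
P_1\sim[\xi,c\xi]=\Omega^{-2}[\omega_g,c\,\omega_g]\sim\Omega^{-2}\pi^2\langle g,g\rangle\sim Q_1.
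\]

(ii) We have $L(g_m,g_n,s)=B(m,n,s)\,L(\psi^{m+n},s)\,L(\psi^{m-n},s-n)$, where $B$ is a product of inverse Euler factors at primes dividing $D$. It is symmetric in $m$ and $n$, continuous on residue classes, and nonzero for $s\gg0$. Comparing Theorem~\ref{thm:LZ}(i) with \eqref{eq:katz} gives the factorisation (cf.\ \cite[\S8]{HT93})
\begin{equation}\label{eq:fact}
Q_m\,L_p(g_m,g_n,s)\doteq B(m,n,s)\,\cK(m+n,s)\,\cK(m-n,s-n)
\end{equation}
for $n<s\le m$, away from the possible pole. By \eqref{eq:cont} it then holds for all $m,n\ge1$ and all $s\gg0$.

The weak Leopoldt conjecture holds for cyclotomic $\Z_p$-extensions \cite[(10.3.25)]{NSW08}. So for each finite order character of $G_K$, the second Iwasawa cohomology over the $\Z_p^2$-extension is $\Lambda_K$-torsion. A nonzero element of $\Lur$ vanishes identically on only finitely many translates of the cyclotomic line. Hence the following statements hold for $d\gg0$, $n\ge1$, and $i$ large in terms of $d$ and $n$.
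\begin{itemize}
\item The values $\cK(d,i)$, $\cK(-d,i-d)$ and $\cK(2n+d,n+i)$ are nonzero.
\item The group $\rH^2(\cO_K[1/Dp],\psi^d(1-i))$ vanishes. By the Euler characteristic formula, the corresponding $\rH^1$ is a line.
\end{itemize}

Put $m=n+d$ and $s=j+1=n+i$, and apply Theorem~\ref{thm:LZ}(ii) to $(g_m,g_n)$. The vectors $e_m\otimes ce_n$ and $ce_m\otimes e_n$ span a summand ${\rm Ind}_K^\Q\psi^d(1-i)$ of $V_{g_m}^*\otimes V_{g_n}^*(-j)$. Let $y$ be the projection of $\BF_j$ to this summand, and let $y_v,y_{\bar v}$ be the two coordinates of $\Exp^*y$. The reciprocity laws say that
\begin{align*}
(i-d-1)!\;y_v\,\omega_{g_m}(e_m)\,\eta_{g_n}(ce_n)&=\pm L_p(g_n,g_m,s),\\
(i-1)!\;y_{\bar v}\,\eta_{g_m}(ce_m)\,\omega_{g_n}(e_n)&=\pm L_p(g_m,g_n,s).
\end{align*}
Both right sides are nonzero by \eqref{eq:fact}. Dividing, and using \eqref{eq:fact} again, we obtain
\[
\frac{\kappa_{n+d}}{\kappa_n}\doteq\frac{(i-d-1)!}{(i-1)!}\cdot\frac{\cK(d,i)}{\cK(-d,i-d)}\cdot\frac{y_v}{y_{\bar v}}.
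\]
The class $y$ spans a line that does not depend on $n$, so neither does the right side. Comparing any two values of $n$ at the same large $i$ proves (ii).
\end{proof}

\section{Descent}

\subsection{Cyclotomic descent}

\begin{prop}\label{prop:cyc}
There is $U_1\in R[\![\Gamma]\!]^\times$ such that, for all but finitely many finite order characters $\theta$ of $\Gamma$,
\[
\LI(\theta)=(U_1\,u_f\,u_{f^K}\,\FI)(\theta)\ne0.
\]
\end{prop}

\begin{proof}
Let $\theta\ne1$ have conductor $p^a$. By Theorems~\ref{thm:kato}(ii) and \ref{thm:local}(ii), the value at $\theta$ of $\lambda_v(\bz_f)\lambda_v(\bz_{f^K})$ is
\[
(r-1)!^2\,\fg_v(\theta)^2\Bigl(\frac{p^{r-1}}{\alpha}\Bigr)^{2a}(2\pi i)^{k-2}\,\frac{L(f/K,\theta^{-1},r)}{\Omega^+\Omega^-}.
\]
By \eqref{eq:petersson} and \eqref{eq:LIfin}, this is $\LI(\theta)$ times a unit independent of $\theta$. It is nonzero for almost all $\theta$ by Rohrlich's theorem \cite{Roh88}. We conclude by Lemma~\ref{lem:det}(ii).
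\end{proof}

\subsection{Anticyclotomic descent: the indefinite case}

\begin{prop}\label{prop:indef}
Suppose that a prime $\ell$ as in \eqref{rtn} ramifies in $K$, and that the primes dividing $N/\ell$ split. Then $\LII(0,Y)$ is not divisible by $\varpi$.
\end{prop}

\begin{proof}
The character $\chi_{m,j}$ is anticyclotomic when $s=j+1=r+m/2$. In that case
\[
\cE(g_m,f,s)=(1-\alpha\psi(v)^mp^{-s})^2(1-\beta\psi(v)^mp^{-s})^2,
\]
and \eqref{eq:LIIint} is, up to $\doteq$, the interpolation formula of \cite[Thm.~A]{Hsi14}. So $\LII(0,Y)$ is a unit times the square of Hsieh's measure, for a branch character unramified outside $p$.

By \cite[Thm.~B]{Hsi14}, this measure is nonzero modulo $\varpi$ provided that $N$ is squarefree, $\bar\rho_f|_{G_K}$ is absolutely irreducible, and the local root numbers over $K$ at the nonsplit primes dividing $N$ are $+1$. Irreducibility holds by \S\ref{ss:mf}, since $p$ splits. The root number at $\ell$ is $-a_\ell\ell^{1-r}=+1$.
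\end{proof}

\subsection{Anticyclotomic descent: the definite case}\label{ss:def}

In this subsection $k=2$. We suppose that $\bar\rho_f$ ramifies at a prime $\ell\mid N$ which is inert in $K$, and that the primes dividing $N/\ell$ split. Put $J=J_0(N)$, so that $T$ is the $f$-eigenspace in ${\rm Ta}_pJ\otimes\sO$.

For $n\gg0$, let $\Xi_n$ be the set of anticyclotomic characters of exact order $p^n$, and let $p^a$ be their common conductor. We call a function on $\Xi_n$ \emph{integral} if it is the restriction of an element of $R[\![Y]\!]$.

\begin{lem}\label{lem:honda}
The function $\theta\mapsto\alpha^{2a}\FI(\theta)$ on $\Xi_n$ is integral.
\end{lem}

\begin{proof}
Since $\Delta$ has coefficients in $\Lambda_K$, it suffices to show that $\alpha^a\lambda_w(x)(\theta)$ is integral for $x\in H_w$. By linearity, we may take $x$ in the Iwasawa cohomology of the local tower. Choose an unramified $p$-extension $\Phi/\Q_p$ such that the characters in $\Xi_n$ factor locally through $\Phi'=\Phi(\zeta)$, where $\zeta=\zeta_{p^a}$. Then $\exp^*(x_\theta)=\sum_\sigma\theta^{-1}(\sigma)\exp^*(\sigma x')$ for a class $x'\in\rH^1(\Phi',T)$, the sum being over $\Gal(\Phi'/\Q_p)$.

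Let $\mathcal{G}$ be the direct factor of $J[p^\infty]$ over $\Z_p$ on which the $p$-th Hecke operator is topologically nilpotent. It is a formal group with connected dual, and $T\subset{\rm Ta}_p\mathcal{G}\otimes\sO$. The first Fourier coefficient defines a vector $\nu\in{\rm Lie}\,\mathcal{G}$ with $\langle\omega_f,\nu\rangle=1$. Let $b$ generate a normal integral basis of $\Phi$.

By Honda's theory \cite[\S\S2--3]{Hon70}, $\mathcal{G}$ has coordinates in which its logarithm is $\sum_{i\ge0}B_iZ^{p^i}$, for matrices with $B_0=1$ and $p^iB_i\to0$. The series
\[
\sum_{i\ge0}B_i\nu\cdot{\rm Frob}^i(b)\,\bigl((1+Z)^{p^i}-1\bigr)
\]
has the same Honda type, so it is the logarithm of a point over $\cO_\Phi[\![Z]\!]$ (cf.\ \cite[\S8]{Kob03}). Setting $Z=\zeta-1$ gives $P\in\mathcal{G}(\cO_{\Phi'})$ with $\log P\equiv b\zeta\nu$ modulo ${\rm Lie}\,\mathcal{G}\otimes\Phi(\zeta^p)$.

The Tate pairing $(\sigma x',P)$ lies in $\sO$, and it is the trace of $\langle\exp^*\sigma x',\log P\rangle$. Since $\theta$ has exact conductor $p^a$, we get
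\[
\sum_\sigma\theta^{-1}(\sigma)(\sigma x',P)=\langle\exp^*(x_\theta),\eta_f\rangle\cdot\sum_\sigma\theta(\sigma)\,\sigma(b\zeta).
\]
The last sum is $\fg_w(\theta)$ times the value at $\theta$ of a unit of the group ring, namely a group element times the resolvent of $b$. The claim follows from Theorem~\ref{thm:local}(ii).
\end{proof}

\begin{lem}\label{lem:theta}
For $n\gg0$ there is $\Theta_n\in\sO[\![Y]\!]$ such that
\[
\alpha^{2a}\LI(\theta)=u'\cdot\Theta_n(\theta)\Theta_n(\theta^{-1})\qquad(\theta\in\Xi_n)
\]
for a constant $u'\in R^\times$, and such that $\Theta_n\bmod\varpi$ has $Y$-adic order $p^n/(p+1)+O(1)$.
\end{lem}

\begin{proof}
Let $\mathcal{M}$ be the free $\sO$-module on the supersingular points of $X_0(N/\ell)$ in characteristic $\ell$, with Gross's pairing $\langle\,,\,\rangle$. Let $\tau$ be an element of inertia at $\ell$ that generates its pro-$p$ quotient. The Picard--Lefschetz formula \cite[\S\S2--3]{Rib90} gives a Hecke-equivariant map ${\rm pr}:{\rm Ta}_pJ\otimes\sO\to\mathcal{M}$ with
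\[
[x,(\tau-1)y]_J=\langle{\rm pr}\,x,{\rm pr}\,y\rangle,
\]
where $[\,,\,]_J$ is the Weil pairing, for a suitable trivialisation of $\Z_p(1)$.

As $\bar\rho_f$ ramifies at $\ell$, the lattice $T$ has a basis $y,(\tau-1)y$. Put $\phi={\rm pr}\,y$, an $f$-eigenvector. Since $T$ is saturated and $[\,,\,]_J$ is perfect, $\langle\phi,\cdot\rangle$ is nonzero modulo $\varpi$. Moreover $\langle\phi,\phi\rangle$ is the value of $[\,,\,]_J$ on a basis of $T$. Passing from $X_0(N)$ to $X_1(N)$ multiplies the pairing and the Petersson norm by the same degree, so
\begin{equation}\label{eq:grossperiod}
\langle\phi,\phi\rangle/\langle f,f\rangle_{\Gamma_0(N)}\sim\fd/\langle f,f\rangle.
\end{equation}

Choose a compatible sequence of Gross points $s_n$, with $s_n$ of conductor $p^a$. Let $\Theta_n$ be a lift to $\sO[\![Y]\!]$ of the image of $\sum_\sigma\langle\phi,s_n^\sigma\rangle\sigma$ in $\sO[\Gamma^-/p^n]$, where $\sigma$ runs over the ring class group. The formula of Gross, in the form \cite[Thm.~1.2]{CST14}, states that up to a fixed power of $2$
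\[
\Theta_n(\theta)\Theta_n(\theta^{-1})=p^a\sqrt{D}\,\langle\phi,\phi\rangle\,\frac{L(f/K,\theta^{-1},1)}{\pi^2\langle f,f\rangle_{\Gamma_0(N)}}.
\]
With \eqref{eq:LIfin} and \eqref{eq:grossperiod}, this gives the first assertion.

Since $\bar\rho_f|_{G_K}$ is absolutely irreducible and $\langle\phi,\cdot\rangle\not\equiv0$, Vatsal's theorem shows that the image of $\Theta_n$ in $(\sO/\varpi)[\Gamma^-/p^n]$ is nonzero for $n\gg0$; see \cite[\S5]{Vat03} and the proof of \cite[Thm.~5.7]{CH18}. Thus the $Y$-adic order $o_n$ of $\Theta_n\bmod\varpi$ is less than $p^n$. As $\varpi\mid a_p$, the three-term norm relation for Gross points reduces to
\[
\Theta_{n+1}\equiv-Y^{p^n-p^{n-1}}\Theta_{n-1}\pmod{(\varpi,Y^{p^n})}.
\]
Hence $o_{n+1}=o_{n-1}+p^n-p^{n-1}$, and so $o_n-p^n/(p+1)$ depends only on the parity of $n\gg0$.
\end{proof}

\begin{prop}\label{prop:def}
We have $\LI(0,Y)\ne0$. If $h\in R[\![Y]\!][1/p]$ satisfies $\FI(0,Y)=h\cdot\LI(0,Y)$, then $h\in R[\![Y]\!]$.
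\end{prop}

\begin{proof}
Suppose that either assertion fails. Then there is $h_0\in R[\![Y]\!]$, prime to $\varpi$, such that $h_0\,\alpha^{2a}\LI$ is $\varpi$ times an integral function on $\Xi_n$ for every $n\gg0$. Indeed, in the first case we take $h_0=1$, and in the second we clear the denominator of $h$ and use Lemma~\ref{lem:honda}.

An element of $R[\![Y]\!]$ that vanishes on $\Xi_n$ is divisible by the $p^n$-th cyclotomic polynomial in $1+Y$. Let $\iota$ be the involution induced by inversion on $\Gamma^-$. By Lemma~\ref{lem:theta}, $h_0\Theta_n\Theta_n^\iota\bmod\varpi$ is therefore divisible by $Y^{p^n-p^{n-1}}$, and
\[
\frac{2p^n}{p+1}+O(1)\ge p^n-p^{n-1}.
\]
This is false for large $n$, because $2p<p^2-1$ for $p\ge3$.
\end{proof}

\section{Proof of the main result}

\subsection{The Eisenstein congruence divisibility}

\begin{thm}\label{thm:CLW}
Suppose that some prime dividing $N$ does not split in $K$, and that $2$ splits in $K$ if $N$ is odd. Then there is a nonzero $h_2\in R[\![X]\!]$ such that
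\[
h_2\cdot\ch_{\Lambda_K}\cX_{\bar v}\subset\LII\cdot\Lur.
\]
\end{thm}

\begin{proof}
For $k=2$ this is the main theorem of \cite[\S8.2]{CLW22}.\footnote{There the interpolation formula is written at the point symmetric to ours under the functional equation. This changes it only up to $\doteq$.} For $k>2$, see \cite[\S4]{Wan16} and \cite[\S7]{FW21}. The remaining hypotheses there hold in our setting: $N$ is squarefree, $\alpha\ne\beta$, $p$ splits in $K$, and $\bar\rho_f|_{G_K}$ is irreducible.
\end{proof}

\subsection{Comparison of the two quotients}

\begin{thm}\label{thm:compare}
There is $U_2\in(\Lur)^\times$ such that $\FI\LII=U_2\,\FII\LI$.
\end{thm}

\begin{proof}
The functions $\FI$ and $\LI$ are nonzero by Proposition~\ref{prop:cyc}, and so is $\LII$. An element of $\cH$ that vanishes on infinitely many of the lines in Proposition~\ref{prop:cramer} is zero. That proposition therefore shows that $\FII\ne0$, and that
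\[
\kappa=\frac{\FI\LII}{U\FII\LI}
\]
has zero derivative in the cyclotomic direction. So $\kappa$ is a nonzero meromorphic function on the open disc of characters of $\Gamma^v$, and $\kappa(\psi^{-m})=\kappa_m$ for almost all positive multiples $m$ of $M$.

Take a large multiple $d$ of $M$. By Proposition~\ref{prop:kappa}(ii), the function $x\mapsto\kappa(\psi^{-d}x)/\kappa(x)$ is a constant times a unit. Hence the divisor of $\kappa$ is stable under translation by $\psi^{d}$. It is discrete, while $\psi^{dp^i}x\to x$ as $i\to\infty$, so it is empty. An analytic function without zeros on an open disc has constant absolute value, so $|\kappa|$ is constant.

Proposition~\ref{prop:kappa}(ii), applied to $d$ and $d+1$, also shows that $|\kappa_{n+1}/\kappa_n|=|\rho_{d+1}/\rho_d|$ for all $n\ge1$. Thus $|\kappa_n|$ is a geometric progression with a constant subsequence. It is therefore constant, and $|\kappa|=|\kappa_1|=1$ by Proposition~\ref{prop:kappa}(i). So $\kappa\in R[\![\Gamma^v]\!]^\times$, and we take $U_2=\kappa U$.
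\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}\label{ss:end}

If \eqref{rtn} holds, let $\ell$ be a prime as in that condition. Otherwise $k=2$. Since $S_2({\rm SL}_2(\Z))=0$, level lowering \cite{Rib90} then gives a prime $\ell\mid N$ at which $\bar\rho_f$ ramifies. Choose $K$ so that $\ell$ ramifies in the first case and is inert in the second, and so that all other primes dividing $2Np$ split.

By Theorem~\ref{thm:CLW} and Lemma~\ref{lem:det}(i), there are coprime elements $h_1\in R[\![X,Y]\!]$ and $h_2\in R[\![X]\!]$ with $h_2\FII=h_1\LII$. Theorem~\ref{thm:compare} turns this into
\begin{equation}\label{eq:final}
h_2\,\FI=U_2\,h_1\,\LI.
\end{equation}

We claim that $h_2(0)\ne0$ and $h_1(0,0)/h_2(0)\in R$. In the first case, $h_2$ divides $\LII$, so $h_2(0)$ divides $\LII(0,Y)$ and is a unit by Proposition~\ref{prop:indef}. In the second case, set $X=0$ in \eqref{eq:final}. If $h_2(0)=0$, then $h_1(0,Y)=0$ by the first part of Proposition~\ref{prop:def}, so that $X$ divides both $h_1$ and $h_2$. This is excluded, and the second part of that proposition now gives $h_1(0,Y)/h_2(0)\in R[\![Y]\!]$. The claim follows.

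Finally, evaluate \eqref{eq:final} at the characters of Proposition~\ref{prop:cyc} and cancel $\FI(\theta)\ne0$. We find that
\[
h_2=U_1U_2\,h_1\,u_f\,u_{f^K}
\]
at infinitely many points of the cyclotomic line. On that line both sides lie in $R[\![X]\!]$, so they agree on all of it. At the trivial character we obtain
\[
\frac{h_1(0,0)}{h_2(0)}\cdot u_f(0)\cdot u_{f^K}(0)\in R^\times.
\]
All three factors lie in $R$, by the claim and Theorem~\ref{thm:kato}(iii). Hence $u_f(0)$ is a unit, so $u_f\in\Lambda^\times$. This proves Theorem~\ref{thmA}.\qed

\end{document}
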